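\documentclass[11pt]{article}
\usepackage[centering,includeheadfoot,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Norm}[1]{\left\|#1\right\|}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\centerline{{\huge A Short Existence Proof for a PDE System}}
\vskip 2mm
\centerline{{\huge for Biological Network Formation}}
\vskip 8mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We give a short, self-contained proof of the theorem of Haskovec, Markowich, Perthame and
Schlottbom on global weak solutions of the Hu--Cai network formation system.
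It covers all relaxation exponents $\gamma\geq 1/2$ at once and yields the energy dissipation
inequality at every time. The Poisson equation is left unchanged, and the conductance is
approximated by gradient flows in finite dimensions. The limit passage rests on one lemma,
proved with a logarithmic cut-off: the pressure depends continuously on the conductance as long
as the latter stays bounded in $H^1$. We also observe that for $\gamma=1/2$ the relaxation term
vanishes where the conductance does, as the same authors conjectured.

\vskip 4mm
\noindent{\bf Math. Class. No.:} 35K55; 35D30; 92C42

\tableofcontents

\section{Introduction}

In \cite{HMPS}, Haskovec, Markowich, Perthame and Schlottbom studied the following model of
biological transport networks, which goes back to the work of Hu and Cai \cite{HC}:
\begin{align}
  -\nabla\cdot[(I+m\otimes m)\nabla p] &= S, \label{eq1}\\
  \partial_t m - D^2\Delta m - c^2(m\cdot\nabla p)\nabla p + |m|^{2(\gamma-1)}m &= 0. \label{eq2}
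\end{align}
The unknowns are the pressure $p(t,x)\in\R$ and the conductance $m(t,x)\in\R^d$.
The data are the source $S=S(x)$, the diffusivity $D>0$, the activation parameter $c>0$ and the
relaxation exponent $\gamma\geq1/2$. The equations hold in a bounded domain $\Omega\subset\R^d$, with
\begin{equation}\label{BC}
  m=0,\quad p=0\quad\text{on }\partial\Omega,\qquad m(0,\cdot)=m^0\quad\text{in }\Omega.
\end{equation}
Writing $p[m]$ for the pressure generated by $m$, the system is formally the $L^2$-gradient flow of
\begin{equation}\label{energy}
  \E(m):=\frac12\int_\Omega\Big(D^2|\nabla m|^2+\frac{|m|^{2\gamma}}{\gamma}
     +c^2|\nabla p[m]|^2+c^2|m\cdot\nabla p[m]|^2\Big)\dd x .
\end{equation}
This energy bounds the activation term $(m\cdot\nabla p)\nabla p$ only in $L^1(\Omega)$.
The main task in an existence proof is to show that approximate pressure gradients converge
strongly, although the coefficient $m\otimes m$ is unbounded.

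Global weak solutions were obtained in \cite{HMP} for $\gamma\geq1$ and in
\cite[Theorem 1]{HMPS} for $\gamma\geq1/2$. The proof, spread over the two papers, consists of:
\begin{itemize}
\item a regularization of both equations by the heat kernel, with a Fourier argument for ellipticity;
\item an auxiliary parabolic problem, solved by maximal monotone operator theory, and $H^2$-estimates for it;
\item the Leray--Schauder theorem and an energy identity for the regularized system;
\item the removal of the regularization, with Young measures for the relaxation term.
\end{itemize}
Strong convergence of the pressure gradients is proved in \cite{HMP} for a fixed kernel, by testing
the limit equation with its own solution. For the last step, where the coefficient becomes unbounded,
the reader is referred to a modification of that argument.
Later work on \eqref{eq1}--\eqref{eq2}, such as \cite{Xu}, addresses regularity, and we know of no other
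proof of the existence theorem in this generality. The tensor and scalar models of \cite{Pilli,HMZ}
can be treated by convexity, which \eqref{energy} lacks.

The purpose of this note is to replace all four steps by a direct argument. We provide:
\begin{itemize}
\item Continuity of the pressure with respect to the conductance, for the original equation \eqref{eq1}
(Section \ref{sec:pressure}).
\item Approximate solutions given by ordinary differential equations, and a single limit passage
(Sections \ref{sec:ODE} and \ref{sec:limit}).
\item Three complements, not used in the proof, among them the conjecture of \cite{HMPS} for
$\gamma=1/2$ (Section \ref{sec:remarks}).
\end{itemize}
The proof uses only textbook facts. It needs neither the restriction $d\leq3$ nor the smoothness of
$\partial\Omega$ assumed in \cite{HMPS}.

Several ingredients are borrowed. The Galerkin compactness method is classical \cite{Lions}, and so are
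logarithmic cut-offs. Cutting off test functions where the coefficient is large is an idea from the theory
of scalar weights with square root in $H^1$; see \cite{CF,GLLMT} for that setting, and \cite{Kol} for
convergence of the associated Dirichlet forms. Upgrading weak to strong convergence through
$\int_\Omega Sp\dd x$ follows \cite{HMP}, and the limit in $m/|m|$ is identified as in
\cite[Lemma 3]{HMPS}. What we add is a cut-off that follows the \emph{approximating} vector fields and
whose error is uniformly small. It is what allows us to leave \eqref{eq1} unregularized.

\begin{convention}
We write $(\cdot,\cdot)$ and $\Norm{\cdot}$ for the scalar product and norm of $L^2(\Omega)$, also for
vector and matrix fields, and $C_\Omega$ for the Poincar\'e constant of $H_0^1(\Omega)$.
We set $\jb{y}:=\sqrt{1+|y|^2}$ and $X:=H_0^1(\Omega)^d\cap L^{2\gamma}(\Omega)^d$.
\end{convention}

We shall use the standard fact that a bounded function in $H_0^1(\Omega)$ is the limit, in $H^1$ and
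almost everywhere, of a uniformly bounded sequence in $C_c^\infty(\Omega)$. It implies that the product of
such a function with a bounded $H^1$-function lies in $H_0^1(\Omega)$. Together with truncation, it also
shows that $C_c^\infty(\Omega)^d$ is dense in $X$.

\section{Existence of global weak solutions for $\gamma\geq1/2$}

We first specify the meaning of the two equations. For $m\in L^2(\Omega)^d$ and $q\in H^1(\Omega)$ put
\[
  \nabla_m q:=(\nabla q,\;m\cdot\nabla q)\in\R^{d+1},\qquad\text{so that}\qquad
  |\nabla_m q|\leq\jb{m}\,|\nabla q| .
\]
The space $V_m:=\{q\in H_0^1(\Omega);\ m\cdot\nabla q\in L^2(\Omega)\}$ contains $C_c^\infty(\Omega)$.
It is a Hilbert space with norm $\Norm{\nabla_m q}$, since convergence of $q_j$ in $H_0^1$ implies
convergence of $m\cdot\nabla q_j$ in $L^1$. For $S\in L^2(\Omega)$, the Riesz theorem gives a unique
$p=p[m]\in V_m$ with
\begin{equation}\label{weakp}
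  (\nabla_m p,\nabla_m q)=(S,q)\qquad\text{for all } q\in V_m .
\end{equation}
In particular, \eqref{eq1} holds in the sense of distributions. The choice $q=p$ gives
\begin{equation}\label{estp}
  \Norm{\nabla_m p}^2=(S,p),\qquad \Norm{\nabla_m p}\leq C_\Omega\Norm{S}.
\end{equation}

The relaxation term is understood as a locally integrable field $g=g(t,x)$ such that, almost everywhere,
\begin{equation}\label{g}
  g=|m|^{2(\gamma-1)}m\ \text{ on }\{m\neq0\},\qquad
  \begin{cases} g=0 & \text{if }\gamma>1/2,\\ |g|\leq1 & \text{if }\gamma=1/2,\end{cases}
  \quad\text{on }\{m=0\}.
\end{equation}
For $\gamma=1/2$ this means that $g(t)$ is a subgradient of $m\mapsto\int_\Omega|m|\dd x$ at $m(t)$,
so \eqref{eq2} becomes the differential inclusion of \cite{HMPS}. The weak form of \eqref{eq2} is
\begin{equation}\label{weakm}
  (\partial_t m,\varphi)+D^2(\nabla m,\nabla\varphi)+\int_\Omega g\cdot\varphi\dd x
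   =c^2\int_\Omega(m\cdot\nabla p)(\varphi\cdot\nabla p)\dd x .
\end{equation}

\begin{theorem}[Theorem 1 of \cite{HMPS}]\label{thm}
Let $\Omega\subset\R^d$ be open and bounded, $D>0$, $c>0$, $\gamma\geq1/2$, $S\in L^2(\Omega)$ and $m^0\in X$.
Then \eqref{eq1}--\eqref{BC} has a global weak solution. That is, there are
$m\in C([0,\infty);L^2(\Omega)^d)$ with $m(0)=m^0$, and $g$ satisfying \eqref{g}, such that, with $p(t):=p[m(t)]$,
\begin{gather*}
  m\in L^\infty(0,\infty;X),\qquad \partial_t m\in L^2((0,\infty)\times\Omega)^d,\\
  \nabla p\in L^\infty(0,\infty;L^2(\Omega)^d),\qquad m\cdot\nabla p\in L^\infty(0,\infty;L^2(\Omega)),
\end{gather*}
and \eqref{weakm} holds for almost every $t>0$ and all $\varphi\in H_0^1(\Omega)^d\cap L^\infty(\Omega)^d$.
Moreover,
\begin{equation}\label{EDI}
  \E(m(t))+\int_0^t\Norm{\partial_t m(s)}^2\dd s\leq\E(m^0)\qquad\text{for every }t\geq0,
\end{equation}
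and in particular $\E(m)\in L^\infty(0,\infty)$.
\end{theorem}

\subsection{Continuity of the pressure}\label{sec:pressure}

A test function for the limit of a sequence $m_n$ need not belong to $V_{m_n}$.
We make it admissible by cutting it off where $m_n$ is large. On a logarithmic scale, the derivative of the
cut-off carries a factor $1/\jb{m_n}$, which cancels the growth of the coefficient.

\begin{lemma}\label{lem:p}
Let $m_n\in H^1(\Omega)^d$, with $\Norm{\nabla m_n}\leq M$ and $m_n\to m$ in $L^2(\Omega)^d$. Then
\[
  \nabla_{m_n}p[m_n]\to\nabla_m p[m]\qquad\text{strongly in }L^2(\Omega)^{d+1}.
\]
\end{lemma}

\begin{proof}
Write $p_n:=p[m_n]$. It suffices to show that every subsequence has a further subsequence with this limit.
By \eqref{estp} we may therefore assume that $m_n\to m$ almost everywhere, that $p_n\rightharpoonup p$ in
$H_0^1(\Omega)$, and that $\nabla_{m_n}p_n$ converges weakly in $L^2$. Since
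$m_n\cdot\nabla p_n\rightharpoonup m\cdot\nabla p$ in $L^1$, we have
\[
  p\in V_m,\qquad \nabla_{m_n}p_n\rightharpoonup\nabla_m p\quad\text{in }L^2 .
\]

We claim that $p=p[m]$. Fix $q\in V_m$ and $k\geq1$, and define
\[
  q_k:=\max\{-k,\min\{q,k\}\},\qquad \theta_k(y):=\big(1-k^{-2}\log\jb{y}\big)_+ .
\]
Then $0\leq\theta_k\leq1$, and $\theta_k(y)=0$ for $\jb{y}\geq e^{k^2}$. The chain rule gives
$\theta_k(m_n)\in H^1(\Omega)$ and $|\nabla[\theta_k(m_n)]|\leq k^{-2}|\nabla m_n|/\jb{m_n}$. Hence
\begin{equation}\label{cutoff}
  |\theta_k(m_n)\nabla_{m_n}q_k|\leq e^{k^2}|\nabla q|,\qquad
  |q_k\nabla_{m_n}[\theta_k(m_n)]|\leq\frac{|\nabla m_n|}{k}.
\end{equation}
By the product rule, $\theta_k(m_n)q_k\in V_{m_n}$. We use this function in \eqref{weakp} for $p_n$.
The second bound in \eqref{cutoff} and \eqref{estp} give
\[
  \big|(\nabla_{m_n}p_n,\theta_k(m_n)\nabla_{m_n}q_k)-(S,\theta_k(m_n)q_k)\big|
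  \leq\frac{C_\Omega\Norm{S}M}{k}.
\]
By the first bound and dominated convergence, $\theta_k(m_n)\nabla_{m_n}q_k\to\theta_k(m)\nabla_mq_k$
strongly in $L^2$ as $n\to\infty$. Likewise $\theta_k(m_n)q_k\to\theta_k(m)q_k$ in $L^2$. Therefore
\[
  \big|(\nabla_mp,\theta_k(m)\nabla_mq_k)-(S,\theta_k(m)q_k)\big|\leq\frac{C_\Omega\Norm{S}M}{k}.
\]
Now let $k\to\infty$. We have $\theta_k\to1$ pointwise and $\nabla_mq_k=\chi_{\{|q|<k\}}\nabla_mq$ with
$\nabla_mq\in L^2$. Dominated convergence yields $(\nabla_mp,\nabla_mq)=(S,q)$, which proves the claim.

Finally, \eqref{estp} gives $\Norm{\nabla_{m_n}p_n}^2=(S,p_n)\to(S,p)=\Norm{\nabla_mp}^2$,
so the weak convergence is strong.
\end{proof}

\subsection{Gradient flows in finite dimensions}\label{sec:ODE}

For $n\geq1$, let $\E_n$ be the functional \eqref{energy} with $|m|^{2\gamma}$ replaced by
$(|m|^2+n^{-2})^\gamma$, and set
\[
  G_n(y):=(|y|^2+n^{-2})^{\gamma-1}y .
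\]

\begin{lemma}\label{lem:ODE}
Let $Y_n\subset C_c^\infty(\Omega)^d$ be a finite-dimensional subspace and $m_n^0\in Y_n$.
There exists $m_n\in C^1([0,\infty);Y_n)$ with $m_n(0)=m_n^0$ such that
$(m_n,p_n,g_n):=(m_n,p[m_n],G_n(m_n))$ satisfies \eqref{weakm} for all $\varphi\in Y_n$ and $t\geq0$. Moreover,
\begin{equation}\label{EDn}
  \E_n(m_n(t))+\int_0^t\Norm{\partial_tm_n(s)}^2\dd s=\E_n(m_n^0)\qquad\text{for all }t\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
Every $m\in Y_n$ is bounded. Thus $V_m=H_0^1(\Omega)$ and $p=p[m]=L_m^{-1}S$, where
\[
  L_m:=-\nabla\cdot[(I+m\otimes m)\nabla\,\cdot\,]:\ H_0^1(\Omega)\to H^{-1}(\Omega)
\]
is a symmetric isomorphism that depends polynomially on $m$. Hence
$\Norm{\nabla_mp[m]}^2=(S,L_m^{-1}S)$ is a smooth function on $Y_n$. By the formula
$(L^{-1})'=-L^{-1}L'L^{-1}$, its derivative in the direction $\varphi$ is
$-2(m\cdot\nabla p,\varphi\cdot\nabla p)$. So $\E_n$ is smooth on $Y_n$, with
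\[
  \E_n'(m)\varphi=D^2(\nabla m,\nabla\varphi)+(G_n(m),\varphi)-c^2(m\cdot\nabla p,\varphi\cdot\nabla p).
\]
The required equation is therefore the ODE $\dot m_n=-\operatorname{grad}\E_n(m_n)$ in the Euclidean space
$(Y_n,(\cdot,\cdot))$. It has a local solution, and the chain rule gives \eqref{EDn}.
Since $\E_n(m)\geq\frac{D^2}{2}\Norm{\nabla m}^2$, the solution stays bounded and is global.
\end{proof}

\subsection{The limit $n\to\infty$}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm}]
Choose $m_n^0\in C_c^\infty(\Omega)^d$ converging to $m^0$ in $X$, and a sequence $(\varphi_j)$ in
$C_c^\infty(\Omega)^d$ that is dense in this space for the $C^1$-norm. Apply Lemma \ref{lem:ODE} with
$Y_n:=\operatorname{span}\{m_n^0,\varphi_1,\dots,\varphi_n\}$.

\smallskip\noindent\emph{Bounds.}
We have $(|m_n^0|^2+n^{-2})^{1/2}\to|m^0|$ in $L^{2\gamma}(\Omega)$, so Lemma \ref{lem:p} gives
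\begin{equation}\label{init}
  \E_n(m_n^0)\to\E(m^0).
\end{equation}
By \eqref{EDn}, $m_n(t)$ is bounded in $H_0^1(\Omega)^d$ uniformly in $n$ and $t$, and $\partial_tm_n$ is
bounded in $L^2((0,\infty)\times\Omega)^d$. Moreover,
\begin{equation}\label{gn}
  |g_n|\leq(|m_n|^2+n^{-2})^{\gamma-1/2},
\end{equation}
so \eqref{EDn} also bounds $g_n$ in $L^\sigma((0,T)\times\Omega)^d$ for every $T>0$, where
$\sigma:=2\gamma/(2\gamma-1)\in(1,\infty]$.

\smallskip\noindent\emph{Compactness.}
The curves $m_n$ are uniformly $\frac12$-H\"older continuous in $L^2(\Omega)^d$. By the Rellich theorem they
take values in a fixed compact subset of this space. The Arzel\`a--Ascoli theorem and a diagonal argument
give a subsequence such that, for every $T>0$,
\begin{align*}
  m_n&\to m &&\text{in }C([0,T];L^2(\Omega)^d)\text{ and a.e. in }(0,\infty)\times\Omega,\\
  \partial_tm_n&\rightharpoonup\partial_tm &&\text{in }L^2((0,\infty)\times\Omega)^d,\\
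  g_n&\rightharpoonup g &&\text{in }L^\sigma((0,T)\times\Omega)^d\quad(\text{weakly* if }\sigma=\infty).
\end{align*}
In particular, $m(0)=m^0$, and $m_n(t)\rightharpoonup m(t)$ in $H_0^1(\Omega)^d$ for every $t$.
Put $p(t):=p[m(t)]$. Lemma \ref{lem:p}, applied at each fixed time, gives
\begin{equation}\label{strong}
  \nabla_{m_n(t)}p_n(t)\to\nabla_{m(t)}p(t)\quad\text{in }L^2(\Omega)^{d+1}\qquad\text{for every }t\geq0 .
\end{equation}
The same lemma shows that $t\mapsto\nabla_{m(t)}p(t)$ is continuous in $L^2$, and it is bounded by \eqref{estp}.

\smallskip\noindent\emph{The equation.}
By Egorov's theorem, the weak limit $g$ agrees almost everywhere with the pointwise limit of $g_n$
on the set where the latter exists. On $\{m\neq0\}$ this limit is $|m|^{2(\gamma-1)}m$.
If $\gamma>1/2$, then \eqref{gn} gives $g_n\to0$ almost everywhere on $\{m=0\}$.
If $\gamma=1/2$, it gives $|g_n|\leq1$ and hence $|g|\leq1$. This proves \eqref{g}.

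By \eqref{strong}, $(m_n\cdot\nabla p_n)\nabla p_n\to(m\cdot\nabla p)\nabla p$ in $L^1(\Omega)^d$ for every $t$,
with norms at most $C_\Omega^2\Norm{S}^2$. Take $\varphi=\varphi_j$ in the equation for $m_n$, $n\geq j$,
multiply by a function in $C_c^\infty(0,\infty)$ and integrate in time. The left-hand side passes to the limit by
weak convergence, and the right-hand side by dominated convergence. Thus, for almost every $t$,
\eqref{weakm} holds for all $\varphi_j$. It extends to $C_c^\infty(\Omega)^d$ by density, and then to
$H_0^1(\Omega)^d\cap L^\infty(\Omega)^d$ by uniformly bounded approximation.

\smallskip\noindent\emph{The energy inequality.}
Fix $t\geq0$ and let $n\to\infty$ in \eqref{EDn}. The right-hand side converges by \eqref{init}, and the
pressure terms converge by \eqref{strong}. The terms with $\nabla m_n(t)$ and $\partial_tm_n$ are weakly lower
semicontinuous. The relaxation energy is lower semicontinuous by Fatou's lemma, since $m_n(t)\to m(t)$ in $L^2$.
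This proves \eqref{EDI}, which in turn gives $m\in L^\infty(0,\infty;X)$.
\end{proof}

\section{Complements}\label{sec:remarks}

The proof of Theorem \ref{thm} is complete, and does not depend on the following remarks.

\begin{remark}[The notation {$p[m]$} is unambiguous]\rm
Uniqueness of the pressure is part of the setting in \cite{HMPS}. We check that, for Lipschitz $\Omega$ and
$m\in H_0^1(\Omega)^d$, our $p[m]$ is the only distributional solution of \eqref{eq1} in $H_0^1(\Omega)$ with
finite energy. It suffices to show that $C_c^\infty(\Omega)$ is dense in $V_m$.

Let $q\in V_m$. By truncation we may assume that $q$ is bounded. With $\rho:=\operatorname{dist}(\cdot,\partial\Omega)$
and $\zeta_j:=\min\{1,(j\rho-1)_+\}$ we have
\[
  |q\nabla_m\zeta_j|\leq\frac{2}{\rho}\big(|q|+\Norm{q}_{L^\infty}|m|\big)\chi_{\{\rho\leq2/j\}},
\]
which tends to zero in $L^2$ by Hardy's inequality. So $\zeta_jq\to q$ in $V_m$, and we may also assume that $q$
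has compact support. Extend $m$ and $q$ by zero and let $\eta_\eps$ be a standard mollifier.
Following DiPerna and Lions \cite{DL}, write
\[
  m\cdot\nabla(q*\eta_\eps)(x)=[\nabla\cdot(qm)]*\eta_\eps(x)
    +\int_{\R^d}q(x-z)\,\big(m(x)-m(x-z)\big)\cdot\nabla\eta_\eps(z)\dd z .
\]
Both terms are bounded in $L^2$, because $\nabla\cdot(qm)\in L^2$ and $\Norm{m-m(\cdot-z)}\leq|z|\Norm{\nabla m}$.
Hence $q*\eta_\eps\rightharpoonup q$ in $V_m$, and $q$ lies in the closure of the subspace $C_c^\infty(\Omega)$.
\end{remark}

\begin{remark}[The case $\gamma=1/2$]\rm
At the end of Section 2 of \cite{HMPS} it is conjectured that the solution is \emph{slow}, in the sense that
$g=0$ on $\{m=0\}$. This holds for every weak solution as in Theorem \ref{thm}.
We use a result of Ambrosio, Ponce and Rodiac \cite[Theorem 1.1]{APR}: if $u$ and $\Delta u$ belong to
$L^1_{\rm loc}(\Omega)$, then $\Delta u=0$ almost everywhere on $\{u=0\}$. (For $d=1$ this is elementary,
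since $u\in W^{2,1}_{\rm loc}$.)

By \eqref{weakm}, for almost every $t$,
\[
  D^2\Delta m=\partial_tm+g-c^2(m\cdot\nabla p)\nabla p\in L^1(\Omega)^d ,
\]
so $\Delta m=0$ almost everywhere on $\{m=0\}$. The activation term vanishes on this set. So does $\partial_tm$,
almost everywhere, because $m\in H^1((0,T)\times\Omega)^d$ for all $T$. Hence $g=0$ there, and \eqref{eq2} holds
as an equation, with $m/|m|$ read as $0$ where $m=0$.
\end{remark}

\begin{remark}[The assumption $D>0$]\rm
In \cite{HMPS} this assumption appears in the proof (Lemma 2 there) rather than in the statement of the theorem.
It cannot be dropped. Take $\Omega=(-1,1)$, $D=0$, $\gamma=1$, $c=4$, $S=1$ and $m^0=(1-x^2)(1-4x^2)$, and suppose
that a solution is bounded in $H_0^1(\Omega)$ for all times.

Then $\partial_xp=(K-x)/(1+m^2)$, where $K=K[m]$ is fixed by $\int_\Omega\partial_xp\dd x=0$.
So \eqref{eq2} is a locally Lipschitz ODE in $C([-1,1])$, invariant under $x\mapsto-x$.
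By uniqueness $m(t)$ is even, whence $K=0$ and
\[
  \partial_tm=\Big(\frac{16x^2}{(1+m^2)^2}-1\Big)m .
\]
For $1/4<x<1$ it follows that $m(t,x)\to\operatorname{sign}(m^0(x))\sqrt{4x-1}$ as $t\to\infty$.
This limit jumps at $x=1/2$, which contradicts the $H^1$-bound.
\end{remark}

\end{document}
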